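\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{C_{\mathrm P}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\kk}{\mathfrak k}
\newcommand{\UU}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title{Rapid mixing at every temperature for Gibbs measures\\ of moment maps}
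\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Langevin dynamics on a compact K\"ahler manifold when the energy is a convex invariant function of a moment map. Such energies are in general non-convex, with degenerate saddles and singular sets of minima. We prove a Poincar\'e inequality at every temperature, with no hypothesis on the critical points. On projective spaces and products of flag manifolds, the constant is polynomial in the dimension and logarithmic in the inverse temperature, for every compact connected group acting linearly. A logarithmic Sobolev inequality and polynomial mixing from any initial point follow, together with algorithms for sampling and for the partition function. In particular, a Haar-random multipartite quantum state conditioned on noisy values of its one-body marginals can be sampled in time polynomial in the dimension and the inverse noise level. The proof combines the invariance of the Duistermaat--Heckman measure with plurisubharmonic envelopes.
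\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold with normalized volume $m$, let $F:M\to\mathbb R$ be smooth, and let $\beta\ge0$. The Gibbs measure
\[
d\nu=\frac1{Z(\beta)}\,e^{-\beta F}\,dm
\]
appears in statistical physics, in Bayesian inference and in constrained optimization. A natural way to sample it is to run the Langevin diffusion, whose generator is
\[
L=\Delta-\beta\langle\nabla F,\nabla\,\cdot\,\rangle .
\]
The relaxation time of this process is the Poincar\'e constant $\CP(\nu)$, the least $C$ for which $\Var_\nu f\le C\int|\nabla f|^2d\nu$ holds for all smooth $f$. One would like to know for which energies it is polynomial in $\beta$ and in the dimension.

Two regimes have general answers. If $M$ has positive Ricci curvature and $\beta$ is small, the Bakry--\'Emery criterion applies \cite{BGL}. If $\beta$ is large, one can analyze the critical points of $F$; see \cite{MS,CS,GHS} for Euclidean space and \cite{LE} for products of spheres. Capel, Castrill\'on L\'opez, Iblisdir, Lucia, P\'aez Velasco and P\'erez Garc\'ia \cite{source} carried out this analysis for energies invariant under a free group action with symmetric quotient. They obtain polynomial mixing when the energy on the quotient has a unique non-degenerate minimum, isolated critical points, uniformly strict saddles and no barren plateaus, and when $\beta$ exceeds a polynomial in the dimension and in the associated parameters.

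Neither method reaches intermediate temperatures. There, entropy competes with energy, and the critical points of $F$ no longer locate the bottlenecks of $\nu$. This range cannot be avoided if one wants to compute $Z(\beta)$ by annealing. In Euclidean space, convexity of $F$ gives polynomial bounds at all temperatures at once. On a compact manifold every geodesically convex function is constant, so another notion is needed.

We show that, on K\"ahler manifolds, \emph{convexity as a function of a moment map} is such a notion. The basic example is $F=|\mu|^2$, where $\mu$ is the moment map of a compact group. Particular cases measure how far a quantum state is from having given marginals, a tensor from being in minimal canonical form \cite{MCF}, or a frame from being tight \cite{BF}. By work of Atiyah, Kirwan and Ness \cite{Atiyah,Kirwan,Ness}, the minima of $|\mu|^2$ form a connected set and there are no other local minima. That statement is qualitative, and the landscape can be far from the one assumed in \cite{source}. The minima need not form one orbit, or even a manifold, and there are saddles whose negative curvature is exponentially small in the local dimension (Remark~\ref{rem:saddles}).

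The \emph{optimization} of such energies is the subject of the theory of scaling algorithms \cite{BFGOWW1,BFGOWW2}. The \emph{sampling} algorithms that we know of rely on an integrable system which reduces the problem to a convex polytope, as for closed polygons \cite{CaSh} and for linear energies on unitary orbits \cite{LMV}. For a general non-abelian action, the law of the spectrum of $\mu$ is known to have log-concavity properties \cite{Okounkov}, but this says nothing about bottlenecks inside the fibers of $\mu$. Our results can be read as a quantitative version of the connectedness of these fibers.

\subsection{Main results}

We make two assumptions.

\begin{assumption}[Geometry]\label{A1}
$(M,g,J,\omega)$ is a compact connected K\"ahler manifold of complex dimension $n\ge1$, with $\omega(X,Y)=g(JX,Y)$. A compact connected Lie group $K$ acts on $M$ by holomorphic isometries, with an equivariant moment map $\mu:M\to\kk^*$. That is, for $\xi\in\kk$ the function $\mu^\xi=\langle\mu,\xi\rangle$ and the vector field $\xi_M$ generated by $\xi$ satisfy $d\mu^\xi=-\iota_{\xi_M}\omega$.
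\end{assumption}

\begin{assumption}[Energy]\label{A2}
$F=V\circ\mu$, where $V:\kk^*\to\mathbb R$ is smooth, convex and invariant under the coadjoint action.
\end{assumption}

The action need not be free, and nothing is required of the critical points of $F$.

The manifold enters through one classical inequality. Write $d^cu=-du\circ J$, and call $\varphi$ \emph{$\omega$-plurisubharmonic} ($\omega$-psh) if it is upper semicontinuous and integrable, with $\omega+dd^c\varphi\ge0$ as a current. By a theorem of Tian \cite{Tian,GZ}, there are $\alpha>0$ and $A\ge1$, depending only on $(M,\omega)$, such that
\begin{equation}\label{eq:tian}
\int_M e^{-\alpha(\varphi-\max\varphi)}\,dm\le A\qquad\text{for every continuous $\omega$-psh function $\varphi$.}
\end{equation}
The group enters through the Poincar\'e constant $c_K$ of its Haar measure, for any bi-invariant metric such that $|\xi_M|\le|\xi|$ everywhere on $M$. The energy and the temperature enter only through
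\[
D:=\log\max_M\frac{d\nu}{dm}.
\]
One always has $0\le D\le\beta\osc F$, where $\osc F=\max F-\min F$. Moreover, $D\le2n\log\beta+O(1)$ as $\beta\to\infty$.

\begin{theorem}[Main result 1]\label{main1}
Under Assumptions \ref{A1} and \ref{A2}, for every $\beta\ge0$,
\[
\CP(\nu)\le\max\Big\{c_K,\ \frac{640}{\alpha}\,\big(1+\log A+D\big)\Big\}.
\]
\end{theorem}

All these constants can be bounded on the manifolds that occur in applications. Let $\OO_a$ be the set of Hermitian matrices with eigenvalues $a_1\ge a_2\ge\cdots$, not all equal. It is a flag manifold with a canonical K\"ahler structure (Appendix~\ref{app}), and we call the difference between the largest and the smallest eigenvalue its \emph{width}. Projective spaces and Grassmannians are the orbits of projectors, and have width one.

\begin{theorem}[Main result 2, informal version]\label{main2}
Let $M$ be a product of such orbits, of width at most one, whose matrix sizes add up to $N$. Let $K$ be any compact connected group acting by unitary conjugation on the factors, and let $F$ satisfy Assumption~\ref{A2} and be $\Lambda_1$-Lipschitz. For every $\beta\ge0$,
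\[
\CP(\nu)=O\Big(N^3+N^2\log\big(N(1+\beta\Lambda_1)\big)\Big).
\]
The log-Sobolev constant, and the mixing time from the worst initial point, are polynomial in $N$, $\beta$ and a bound on the Hessian of $F$.
\end{theorem}

The function $|\mu-\tau|^2$ is not invariant unless $\tau$ is central. For products of unitary groups we can treat it nevertheless. We state the most prominent case.

\begin{theorem}[Main result 3, informal version]\label{main3}
Let $\rho_1(\psi),\dots,\rho_q(\psi)$ be the one-body marginals of a pure state $\psi\in\C^{d_1}\otimes\dots\otimes\C^{d_q}$, and let $\tau_1,\dots,\tau_q$ be arbitrary density matrices. For every $\beta\ge0$, the Langevin dynamics of the measure
\[
d\nu\propto\exp\Big(-\beta\sum_i\|\rho_i(\psi)-\tau_i\|_F^2\Big)\,d\psi
\]
mixes in time polynomial in $d_1\cdots d_q$ and $\beta$. So does an explicit Metropolis chain, and $Z(\beta)$ can be approximated to relative error $\varepsilon$ in time polynomial in $d_1\cdots d_q$, $\beta$ and $1/\varepsilon$.
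\end{theorem}

We do not know of an earlier polynomial-time sampler for this measure with three or more parties of growing dimension.

\begin{remark}
The process in \cite{source} has generator $L/\beta$, so the constant called $\kappa$ there is $1/(\beta\CP)$. Neither result contains the other. The energies in \cite{source} need not come from a moment map, and under the hypotheses made there, the Poincar\'e constant on the quotient is of order $1/(\beta\lambda_*)$, with $\lambda_*$ the strict-saddle parameter. No decay in $\beta$ is possible in our generality, since the minima may form a continuum of orbits.
\end{remark}

The idea of the proof is as follows. An invariant function $u$ deforms both the K\"ahler form and the moment map, and the partition function does not change under this deformation. Where the deformed form is non-negative, convexity of $V$ shows that the deformed Gibbs density is at most $e^{Lu}$ times the original one. Passing to the plurisubharmonic envelope of $u$ discards all other points. If $\nu$ had a bottleneck, there would be a function $u$ with large oscillation and small $Lu$. Its envelope would then be an $\omega$-psh function violating \eqref{eq:tian}.

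Several ingredients are borrowed. The invariance is that of the Duistermaat--Heckman measure \cite{DH}, which underlies the weighted Monge--Amp\`ere operators of Berman and Witt Nystr\"om \cite{BWN}; log-concave weights are used for other purposes in \cite{DJL}. Integrating over a contact set is the Alexandrov--Bakelman--Pucci method, as used for isoperimetry in \cite{CRS}, and envelopes are used for a priori estimates in \cite{GL}. The closest work on the geometric side is that of Guo, Phong, Song and Sturm \cite{GPSS} and of Guedj and T\^o \cite{GT}. They bound Green's functions and spectral gaps of unweighted K\"ahler Laplacians by comparison with Monge--Amp\`ere equations, with constants that are not designed to be polynomial in the dimension. Klartag \cite{Klartag} used toric K\"ahler geometry to prove Poincar\'e inequalities on convex sets. Our passage from concentration to a spectral gap is in the spirit of E.~Milman's theorem \cite{Milman}, but uses no curvature bound.

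\subsection{Structure of the text}

\begin{itemize}
\item Section~\ref{sec:PI} contains the main argument, a Poincar\'e inequality for $K$-invariant functions.
\item Section~\ref{sec:lift} extends it to all functions and proves Theorem~\ref{main1}.
\item Section~\ref{sec:LSI} derives log-Sobolev inequalities and mixing bounds on products of orbits.
\item Section~\ref{sec:formal} proves the formal version of Theorem~\ref{main2} and treats the energies $|\mu-\tau|^2$.
\item Section~\ref{sec:alg} gives the algorithms.
\item Section~\ref{sec:ex} contains the examples, including Theorem~\ref{main3}, and discusses the limits of the hypotheses.
\end{itemize}
Appendix~\ref{app} collects the geometry of the orbits and computes $\alpha$ and $A$ for them. The letter $C$ denotes universal constants, and $|\cdot|$ is the Frobenius norm when applied to matrices.

\section{Poincar\'e inequality for invariant functions}\label{sec:PI}

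Assumptions \ref{A1} and \ref{A2} are in force throughout this section. Put $B:=D+\log A\ge0$. By \eqref{eq:tian}, every continuous $\omega$-psh function satisfies
\begin{equation}\label{eq:tiannu}
\int_M e^{-\alpha(\varphi-\max\varphi)}\,d\nu\le e^B .
\end{equation}

\begin{theorem}\label{thm:inv}
Every smooth $K$-invariant function $f$ satisfies
\[
\Var_\nu f\le\frac{640(1+B)}{\alpha}\int_M|\nabla f|^2\,d\nu .
\]
\end{theorem}

\subsection{Deforming the K\"ahler form}

For a function $u$, set
\[
\omega_u:=\omega+dd^cu,\qquad \mu_u:=\mu+d\mu(\nabla u).
\]
With our normalization, the $n$ eigenvalues of $dd^cu$ with respect to $\omega$ add up to the Riemannian Laplacian $\Delta u$. The definition of $\mu$ gives $\nabla\mu^\xi=-J\xi_M$, and hence $\mu_u^\xi=\mu^\xi+d^cu(\xi_M)$. If $u$ is smooth and invariant, then so is $d^cu$, and Cartan's formula yields
\begin{equation}\label{eq:moment}
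d\mu_u^\xi=-\iota_{\xi_M}\omega_u .
\end{equation}
The next lemma is well known \cite{DH,BWN}. We prove it to make clear that $K$ need not be abelian.

\begin{lemma}\label{lem:DH}
If $u\in C^\infty(M)$ is invariant and $G\in C^\infty(\kk^*)$, then
\[
\int_MG(\mu_u)\,\omega_u^n=\int_MG(\mu)\,\omega^n .
\]
\end{lemma}

\begin{proof}
Write $\omega_t=\omega_{tu}$ and $\mu_t=\mu_{tu}$. Fix a basis of $\kk$, let $X_a$ be the corresponding vector fields on $M$, and let $G_a$ be the corresponding partial derivatives of $G$. Then
\[
\frac d{dt}\int G(\mu_t)\,\omega_t^n=\sum_a\int G_a(\mu_t)\,d^cu(X_a)\,\omega_t^n+n\int G(\mu_t)\,dd^cu\wedge\omega_t^{n-1}.
\]
By Stokes' theorem and \eqref{eq:moment}, the last term equals
\[
n\sum_a\int G_a(\mu_t)\,\iota_{X_a}\omega_t\wedge d^cu\wedge\omega_t^{n-1}.
\]
The form $d^cu\wedge\omega_t^n$ has degree $2n+1$ and so vanishes. Contracting it with $X_a$ gives
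\[
d^cu(X_a)\,\omega_t^n+n\,\iota_{X_a}\omega_t\wedge d^cu\wedge\omega_t^{n-1}=0 .
\]
The derivative is therefore zero.
\end{proof}

\subsection{The contact inequality}

The \emph{envelope} of $u\in C^\infty(M)$ and its \emph{contact set} are
\[
\varphi:=\sup\{\psi:\ \psi\text{ is $\omega$-psh and }\psi\le u\},\qquad\Gamma:=\{\varphi=u\}.
\]
By the Aubin--Yau theorem, for each $j\ge1$ the equation
\begin{equation}\label{eq:AY}
\omega_{\varphi_j}^n=e^{j(\varphi_j-u)}\,\omega^n
\end{equation}
has a unique smooth $\omega$-psh solution. We use the following regularity theorem.

\begin{proposition}[{\cite[Theorem 1.1 and Section 2]{Berman}, \cite{BD}}]\label{prop:env}
The functions $\varphi_j$ converge in $C^1(M)$ to $\varphi$, which is $\omega$-psh, and the forms $dd^c\varphi_j$ are uniformly bounded. The measures $\omega_{\varphi_j}^n$ converge weakly to $\omega_\varphi^n=\one_\Gamma\,\omega_u^n$.
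\end{proposition}

The last assertion follows from the others in a standard way. The Monge--Amp\`ere operator is continuous under uniform convergence, by the Bedford--Taylor theorem \cite{GZ}. The limit measure vanishes off $\Gamma$ by \eqref{eq:AY}. Finally, $dd^c\varphi$ is bounded, so $\varphi\in W^{2,p}$ for all finite $p$, and the second derivatives of $\varphi$ and $u$ agree almost everywhere on $\Gamma$.

The next inequality is the only place where the convexity of $V$ is used.

\begin{proposition}[Contact inequality]\label{prop:key}
If $u\in C^\infty(M)$ is invariant and $\Gamma$ is its contact set, then
\[
\int_\Gamma e^{Lu}\,d\nu\ge1 .
\]
\end{proposition}

\begin{proof}
Let $G=e^{-\beta V}$. By uniqueness, each $\varphi_j$ is invariant, so Lemma~\ref{lem:DH} gives
\[
\int_MG(\mu_{\varphi_j})\,\omega_{\varphi_j}^n=\int_Me^{-\beta F}\omega^n .
\]
By Proposition~\ref{prop:env}, $G(\mu_{\varphi_j})$ converges uniformly to the continuous function $G(\mu_\varphi)$, and the measures converge weakly. The $C^1$ function $u-\varphi$ is non-negative and vanishes on $\Gamma$, so $\nabla\varphi=\nabla u$ and $\mu_\varphi=\mu_u$ there. Passing to the limit, we obtain
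\begin{equation}\label{eq:mass}
\int_\Gamma G(\mu_u)\,\omega_u^n=\int_Me^{-\beta F}\omega^n .
\end{equation}

Almost everywhere on $\Gamma$ we have $\omega_u=\omega_\varphi\ge0$. At such a point, the eigenvalues $\lambda_i$ of $dd^cu$ satisfy $0\le1+\lambda_i\le e^{\lambda_i}$, and so
\[
0\le\frac{\omega_u^n}{\omega^n}=\prod_{i=1}^n(1+\lambda_i)\le e^{\Delta u}.
\]
Since $V$ lies above its tangent planes,
\[
V(\mu_u)\ge V(\mu)+dV_\mu\big(d\mu(\nabla u)\big)=F+\langle\nabla F,\nabla u\rangle .
\]
Together these give $G(\mu_u)\,\omega_u^n\le e^{Lu}e^{-\beta F}\omega^n$ on $\Gamma$. Insert this in \eqref{eq:mass} and divide by the right-hand side.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}

Set
\[
T:=\frac{5+3B}{\alpha},\qquad\RR:=(1-TL)^{-1}=\int_0^\infty e^{-s}e^{sTL}\,ds .
\]
The operator $\RR$ runs the diffusion for an exponential time of mean $T$. It is a Markov operator, self-adjoint on $L^2(\nu)$. It preserves smoothness, and it commutes with $K$ because $F$ is invariant. We first show that it leaves every invariant set with a definite probability.

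\begin{lemma}\label{lem:escape}
If $E$ is an invariant Borel set with $0<\nu(E)\le\frac12$, then
\[
\int_E\RR\one_E\,d\nu\le\tfrac78\,\nu(E).
\]
\end{lemma}

\begin{proof}
Let $\delta=\nu(E)$ and suppose that the claim fails. Then
\[
\|\RR\one_E-\one_E\|_{L^1(\nu)}=2\Big(\delta-\int_E\RR\one_E\,d\nu\Big)<\frac\delta4 .
\]
Put $f=e^{sL}\one_E$ and $h=\RR f$. These functions are smooth and invariant, take values in $[0,1]$, and have mean $\delta$. For $s>0$ small enough, both $\|h-\one_E\|_{L^1(\nu)}$ and $\|h-f\|_{L^1(\nu)}$ are less than $\delta/4$. Both differences have mean zero, so
\begin{equation}\label{eq:three}
\int_E(1-h)\,d\nu<\frac\delta8,\qquad\int_{E^c}h\,d\nu<\frac\delta8,\qquad\int_M(f-h)_+\,d\nu<\frac\delta8 .
\end{equation}
Markov's inequality and the first two bounds give
\begin{equation}\label{eq:levels}
\nu\big(h\ge\tfrac34\big)\ge\frac\delta2,\qquad\nu\big(h>\tfrac14\big)\le\frac{3\delta}2\le\frac34 .
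\end{equation}

Let $t=\log(1/\delta)\ge\log2$, and consider the invariant function
\[
u:=-tTh,
\]
with envelope $\varphi$ and contact set $\Gamma$. Since $TLh=h-f$, we have $Lu=t(f-h)$. For $r\le1$, convexity of the exponential gives $e^{tr}\le1+e^tr_+$. By Proposition~\ref{prop:key} and the third bound in \eqref{eq:three},
\[
1\le\int_\Gamma e^{Lu}\,d\nu\le\nu(\Gamma)+\frac1\delta\int_M(f-h)_+\,d\nu\le\nu(\Gamma)+\frac18 .
\]
Thus $\nu(\Gamma)\ge\frac78$. By \eqref{eq:levels}, $\Gamma$ contains a point where $h\le\frac14$, and hence
\[
\max\varphi\ge-tT/4 .
\]
On the other hand, $\varphi\le u\le-3tT/4$ on the set $\{h\ge\frac34\}$, which has measure at least $\delta/2$. Inequality \eqref{eq:tiannu} now implies
\[
\frac\delta2\,e^{\alpha tT/2}\le e^B .
\]
Taking logarithms,
\[
\alpha T\le\frac{2(B+t+\log2)}{t}\le4+\frac{2B}{\log2}\le4+3B,
\]
contrary to the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
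What remains is Cheeger's argument for reversible kernels \cite{LS}, restricted to invariant functions. Let $\pi(dx,dy)=\nu(dx)\RR(x,dy)$, which is a symmetric probability measure, and let
\[
\mathcal E_\RR(f):=\frac12\int(f(x)-f(y))^2\,d\pi=\langle f,(1-\RR)f\rangle_{L^2(\nu)} .
\]
Lemma~\ref{lem:escape} says that $\pi(E\times E^c)\ge\nu(E)/8$ for invariant sets of measure at most $\frac12$. Let $v\ge0$ be bounded and invariant, with $\nu(v>0)\le\frac12$. Applying this bound to the level sets of $v^2$, and then the Cauchy--Schwarz inequality, we get
\[
\frac18\int v^2d\nu\le\frac12\int|v(x)^2-v(y)^2|\,d\pi\le\mathcal E_\RR(v)^{1/2}\Big(2\int v^2d\nu\Big)^{1/2}.
\]
Hence $\int v^2d\nu\le128\,\mathcal E_\RR(v)$. Now let $f$ be smooth and invariant, with median $c$, and take $v=(f-c)_\pm$. Then
\[
\Var_\nu f\le\int(f-c)^2d\nu\le128\big(\mathcal E_\RR((f-c)_+)+\mathcal E_\RR((f-c)_-)\big)\le128\,\mathcal E_\RR(f).
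\]
By the spectral theorem $1-\RR\le-TL$, so $\mathcal E_\RR(f)\le T\int|\nabla f|^2d\nu$. Finally, $128\,T\le640(1+B)/\alpha$.
\end{proof}

\section{Lifting the Poincar\'e inequality}\label{sec:lift}

In \cite[Section 3]{source}, a Poincar\'e inequality is lifted along a principal bundle by using the one satisfied by the fibers. Our actions are not free. We use the same idea, but apply the Poincar\'e inequality on the group itself.

\begin{lemma}\label{lem:lift}
Let a compact connected Lie group $H$ act isometrically on a compact Riemannian manifold $X$, preserving a probability measure $\nu$ with smooth positive density. Give $H$ a bi-invariant metric with $|\xi_X|\le|\xi|$, and let $c_H$ be its Poincar\'e constant. If $H$-invariant functions satisfy the Poincar\'e inequality with constant $c$, then $\CP(\nu)\le\max\{c,c_H\}$.
\end{lemma}

\begin{proof}
Write $f=\bar f+f^\perp$, where $\bar f$ is the average of $f$ over $H$. Averaging is an orthogonal projection in $L^2(\nu)$ that commutes with the generator. So both the variance and the Dirichlet form of $f$ are the sums of those of $\bar f$ and $f^\perp$. The hypothesis handles $\bar f$. For each $x$, the function $k\mapsto f^\perp(kx)$ has mean zero on $H$, and its gradient has norm at most $|\nabla f^\perp|(kx)$. Therefore
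\[
\int_Hf^\perp(kx)^2\,dk\le c_H\int_H|\nabla f^\perp|^2(kx)\,dk .
\]
Integrate this over $x$ with respect to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Combine Theorem~\ref{thm:inv} with Lemma~\ref{lem:lift}.
\end{proof}

A product of unitary groups with the Frobenius metric has Poincar\'e constant at most $1$, because its Casimir eigenvalues are integers. Consequently, if $K$ is such a product and $|\xi_M|\le\ell|\xi|$, we may take $c_K\le\ell^2$.

We now fix the setting used in the rest of the paper. A \emph{product of orbits} is a manifold $M=\OO_1\times\dots\times\OO_s$, where $\OO_j$ is an orbit of $N_j\times N_j$ Hermitian matrices. We write
\[
N=\sum_jN_j,\qquad\UU=\prod_j\mathrm U(N_j),
\]
and we let $w$ be an upper bound on the widths. The complex dimension satisfies $n\le N^2$. A \emph{linear action} of $K$ is one given by a homomorphism $\sigma:K\to\UU$ followed by conjugation. By Lemma~\ref{lem:geom} it satisfies Assumption~\ref{A1}, with $\mu^\xi(x)=-i\sum_j\Tr(d\sigma_j(\xi)\,x_j)$.

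For a linear action $c_K$ can be arbitrarily large, as for a circle acting with large weights. This is remedied by enlarging the group.

\begin{lemma}\label{lem:enlarge}
Suppose that $F$ satisfies Assumption~\ref{A2} for a linear action of $K$ on a product of orbits. Then it also does so for a linear action of a group $K'$ with $c_{K'}\le wN^3$.
\end{lemma}

\begin{proof}
Decompose each $\C^{N_j}$ into orthogonal $K$-irreducible summands, and let $S\subset\UU$ be the torus of unitaries that are scalar on each summand. Let $K_0=\sigma([K,K])$, a compact connected semisimple group commuting with $S$, and put $K'=K_0\times S$. By Schur's lemma, $\sigma$ maps the center of $K$ into $S$, so $d\sigma(\kk)\subset\kk'$. Hence $\mu$ is the moment map of $K'$ followed by the transpose of $d\sigma:\kk\to\kk'$. The composition of $V$ with this transpose is convex and $K'$-invariant.

Give $K_0$ and $S$ the Frobenius metric. Their Lie algebras are orthogonal in that of $\UU$, since elements of $\kk_0$ are traceless on each summand. The torus $S$ is a product of circles of length at most $2\pi\sqrt N$, so its Poincar\'e constant is at most $N$.

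The Ricci tensor of $K_0$ is $-\frac14$ times the Killing form. Distinct simple ideals are orthogonal, and on each of them the Killing form is proportional to the trace form. We compare the two on a coroot $H$. The Killing form is the sum of the squares of the roots evaluated at $H$, so it is at least $8$. By the representation theory of $\mathfrak{sl}_2$, the eigenvalues of $H$ on $\C^N$ have modulus less than $N$, so $\Tr H^2\le N^3$. Thus $\Ric\ge2N^{-3}g$, and Lichnerowicz's bound shows that $K_0$ has Poincar\'e constant at most $N^3$.

Finally, $|\xi_M|^2\le w|\xi|^2$ by Lemma~\ref{lem:geom}. Multiplying the metric of $K'$ by $w$ gives the claim.
\end{proof}

\section{From a Poincar\'e to a log-Sobolev inequality and rapid mixing}\label{sec:LSI}

In this section $M$ is a product of orbits and $F$ is any smooth function with $|\nabla F|\le\Lambda_1$ and $\|\nabla^2F\|_{\mathrm{op}}\le\Lambda_2$. We will use the bounds
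\begin{equation}\label{eq:ric}
\Ric\ge\frac2w\,g,\qquad\diam M\le\pi\sqrt{nw}
\end{equation}
from Lemma~\ref{lem:geom}. Define
\begin{equation}\label{eq:Theta}
\Theta:=n\log\big(2n(1+\beta\Lambda_1\sqrt w)\big).
\end{equation}

\begin{lemma}\label{lem:D}
We have $D\le1+4\Theta$, and $\nu(F\ge\min F+\varepsilon)\le e^{1+4\Theta-\beta\varepsilon}$ for all $\varepsilon>0$.
\end{lemma}

\begin{proof}
Note that $e^{-D}=\int e^{-\beta(F-\min F)}dm$. On the ball of radius $\diam M/(1+\beta\Lambda_1\diam M)$ around a minimum, the integrand is at least $1/e$. By the Bishop--Gromov inequality, this ball has measure at least $(1+\beta\Lambda_1\diam M)^{-2n}$. Hence
\[
D\le1+2n\log\big(1+\pi\beta\Lambda_1\sqrt{nw}\big)\le1+4\Theta .
\]
The second claim follows from $d\nu/dm=e^{D-\beta(F-\min F)}$.
\end{proof}

Let $\CLS(\nu)$ be the least $C$ for which $\Ent_\nu(f^2)\le C\int|\nabla f|^2d\nu$ for all smooth $f$. As in \cite{LE,source}, we bound it by tightening a defective inequality.

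\begin{proposition}\label{prop:LSI}
We have
\[
\CLS(\nu)\le w+(2+6nw\beta\Lambda_2)\,\CP(\nu).
\]
For every initial point and every $t\ge1$, the law $\nu_t$ of the Langevin diffusion satisfies
\[
\|\nu_t-\nu\|_{\mathrm{TV}}^2\le5nw(1+\beta\Lambda_2)\,e^{-4(t-1)/\CLS(\nu)} .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:ric} and the Bakry--\'Emery criterion, $\CLS(m)\le w$. Let $p=d\nu/dm$ and $\int f^2d\nu=1$. Then
\[
\Ent_m(f^2p)=\Ent_\nu(f^2)+\int f^2\log p\,d\nu\ge\Ent_\nu(f^2)-\beta\osc F,
\]
and integration by parts gives
\[
\int|\nabla(f\sqrt p)|^2dm=\int|\nabla f|^2d\nu+\int f^2\Big(\frac\beta2\Delta F-\frac{\beta^2}4|\nabla F|^2\Big)d\nu .
\]
We have $\Delta F\le2n\Lambda_2$ and $\osc F\le\frac12\Lambda_2(\diam M)^2\le5nw\Lambda_2$. By homogeneity, every smooth $f$ therefore satisfies
\[
\Ent_\nu(f^2)\le w\int|\nabla f|^2d\nu+6nw\beta\Lambda_2\int f^2d\nu .
\]
Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent_\nu(f^2)\le\Ent_\nu((f-\nu(f))^2)+2\Var_\nu f$. Applying the previous inequality to $f-\nu(f)$ proves the first claim.

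Let $\kappa=1+\beta\Lambda_2$, so that $\Ric+\beta\nabla^2F\ge-\kappa g$. By Wang's log-Harnack inequality \cite{Wang}, the relative entropy between the laws at time $t$ of the diffusions started at $x$ and at $y$ is at most $\kappa\,d(x,y)^2/(2(1-e^{-2\kappa t}))$. Take $t=1/\kappa\le1$ and average over $y$ with respect to $\nu$. By convexity, $\nu_{1/\kappa}$ has relative entropy at most $\kappa(\diam M)^2$ with respect to $\nu$. From then on the entropy decays at rate $4/\CLS(\nu)$, and Pinsker's inequality concludes the proof.
\end{proof}

\section{Rapid mixing on products of orbits}\label{sec:formal}

\subsection{Invariant energies}

\begin{theorem}[Theorem~\ref{main2}, formal version]\label{thm:flags}
Let $M$ be a product of orbits with a linear action of a compact connected group $K$, and let $F$ satisfy Assumption~\ref{A2}. Let $\beta\ge0$, and let $\Theta$ be as in \eqref{eq:Theta}. Then $K$-invariant functions satisfy the Poincar\'e inequality with constant $5120\,w\Theta$, and
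\[
\CP(\nu)\le\max\big\{5120\,w\Theta,\ \min\{c_K,\,wN^3\}\big\}.
\]
The log-Sobolev constant and the distance to equilibrium are bounded in terms of this quantity by Proposition~\ref{prop:LSI}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:alpha}, we may take $\alpha=1/w$ and $\log A=n\log(2n)\le\Theta$. Together with Lemma~\ref{lem:D} and $\Theta\ge\log2$, this gives $1+B\le2+5\Theta\le8\Theta$. The first claim is then Theorem~\ref{thm:inv}. The second follows from Theorem~\ref{main1}, applied either to $K$ or to the group $K'$ of Lemma~\ref{lem:enlarge}.
\end{proof}

\subsection{Prescribed values of the moment map}

Let $K=\mathrm U(d_1)\times\dots\times\mathrm U(d_q)$ and $d=\sum_id_i$. We regard $\mu$ as a tuple of Hermitian matrices, through $\mu^{iH}=\sum_j\Tr(H_j\mu_j)$.

\begin{theorem}\label{thm:shift}
Let $K$ act linearly on a product of orbits of width at most one, with $|\xi_M|\le\ell|\xi|$ for some $\ell\ge1$. Let $\tau$ be any tuple of Hermitian matrices of sizes $d_1,\dots,d_q$, and put $R=1+|\tau|+\max|\mu|$. For $F=|\mu-\tau|^2$ and every $\beta\ge0$,
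\[
\CP(\nu)\le C\,\ell^2R^2(1+\beta)\,d^{3/2}(n+d^2)\log(n+d+\ell+R+\beta).
\]
\end{theorem}

The proof uses the shifting trick of symplectic geometry, which restores invariance by adding the orbit of $-\tau$ as a new factor.

\begin{proof}
\emph{First step: separating the eigenvalues.} Let $\eta=\big((1+\beta)Rd^{3/2}\big)^{-1}$. Obtain $\tau'$ from $\tau$ by adding $(d_i-j)\eta$ to the $j$-th largest eigenvalue of $\tau_i$, keeping the eigenvectors. Any two eigenvalues of $\tau_i'$ differ by at least $\eta$, and
\[
|\tau'-\tau|\le\eta d^{3/2}=\frac1{(1+\beta)R}\le1 .
\]
So $F'=|\mu-\tau'|^2$ satisfies $\beta|F'-F|\le2$. If $\nu'$ is its Gibbs measure, the bounded perturbation principle \cite[Proposition 4.2.7]{BGL} gives $\CP(\nu)\le C\,\CP(\nu')$.

\emph{Second step: adding an orbit.} Let $\OO=\{-k\tau'k^*:k\in K\}$. Then $\hat M=M\times\OO$ is a product of orbits (omit the factors with $d_i=1$, which are points). Its widths are at most $2R$ and its complex dimension is at most $n+d^2$. The diagonal action of $K$ is linear, with moment map $\mu(x)+y$. The energy
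\[
\hat F(x,y)=|\mu(x)+y|^2
\]
satisfies Assumption~\ref{A2}. The moment map equation shows that $\mu$ is $\ell$-Lipschitz and that $y$ is $\sqrt{2R}$-Lipschitz on $\OO$. Also $|\mu(x)+y|\le R$, so $|\nabla\hat F|\le2R(\ell+\sqrt{2R})$. By Theorem~\ref{thm:flags}, invariant functions satisfy the Poincar\'e inequality for the Gibbs measure $\hat\nu$ of $\hat F$ with constant
\[
\hat c=CR\,(n+d^2)\log(n+d+\ell+R+\beta).
\]

\emph{Third step: returning to $M$.} The stabilizer $S$ of $\tau'$ is a maximal torus of $K$, and it preserves $F'$. Given a smooth $S$-invariant function $f$ on $M$, define
\[
\hat f(x,-k\tau'k^*):=f(k^{-1}x).
\]
This is a smooth $K$-invariant function on $\hat M$. Since $\hat F(x,-k\tau'k^*)=F'(k^{-1}x)$, the $\hat\nu$-integral of any invariant function is the $\nu'$-integral of its restriction to $M\times\{-\tau'\}$. In particular, $\Var_{\hat\nu}\hat f=\Var_{\nu'}f$.

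Every tangent vector to $\OO$ at $-\tau'$ has the form $\xi_\OO$ with $\xi$ orthogonal to the Lie algebra of $S$. For such $\xi$, Lemma~\ref{lem:geom} gives $|\xi_\OO|^2\ge\eta|\xi|^2$. By invariance $d\hat f(\xi_M,\xi_\OO)=0$, and so at $(x,-\tau')$
\[
|d\hat f(0,\xi_\OO)|=|df(\xi_M)|\le\ell\eta^{-1/2}|\nabla f|\,|\xi_\OO| .
\]
Hence $|\nabla\hat f|^2\le(1+\ell^2/\eta)|\nabla f|^2$ there. It follows that $S$-invariant functions satisfy the Poincar\'e inequality for $\nu'$ with constant $(1+\ell^2/\eta)\hat c$. Lemma~\ref{lem:lift}, with $c_S\le\ell^2$, extends this to all functions.
\end{proof}

\begin{remark}
If the distinct eigenvalues of each $\tau_i$ are already $\eta$-separated for some $\eta>0$, the first step can be skipped, and $S$ is then a product of unitary groups. The resulting bound $(1+\ell^2/\eta)\hat c$ is again logarithmic in $\beta$.
\end{remark}

\section{Sampling and the partition function}\label{sec:alg}

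We next pass from the diffusion to a Markov chain. Let $M$ be a product of orbits, let $F$ be smooth with $|\nabla F|\le\Lambda_1$, and let $\gamma$ be the smallest positive difference between two eigenvalues of one of the orbits. For products of projective spaces and Grassmannians, $\gamma=1$.

The chain runs on $\UU$, with the Frobenius metric and normalized Haar measure. Fix $x_0\in M$, and let $\tilde\nu$ be the Gibbs measure of $\tilde F(U)=F(Ux_0U^*)$. Its image in $M$ is $\nu$. Put
\[
r=\frac1{N(1+\beta\Lambda_1\sqrt w)},\qquad Q(U,U')=\frac1z\Big(1-\frac{\operatorname{dist}(U,U')^2}{r^2}\Big)_+^2,
\]
where $z$ makes $Q(U,\cdot)$ a probability density. At each step the chain stays put with probability $\frac12$. Otherwise it proposes $U'$ with density $Q(U,\cdot)$, and accepts it with probability $\min\{1,e^{\beta(\tilde F(U)-\tilde F(U'))}\}$.

\begin{theorem}\label{thm:alg}
Start the chain from Haar measure, and let $0<\varepsilon\le\frac12$. After
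\[
C\Big(1+\frac{\CP(\nu)}\gamma\Big)N^6\big(1+\beta\Lambda_1\sqrt w\big)^2\Big(\beta\osc F+\log\frac1\varepsilon\Big)
\]
steps, the law of $Ux_0U^*$ is within $\varepsilon$ of $\nu$ in total variation.
\end{theorem}

\begin{proof}
The stabilizer of $x_0$ is a product of unitary groups. It acts on $\UU$ by right multiplication and preserves $\tilde\nu$. Its invariant functions descend to $M$, and Lemma~\ref{lem:geom} gives $|\nabla_Mf|^2\le\gamma^{-1}|\nabla_\UU f|^2$ for them. By Lemma~\ref{lem:lift},
\[
\CP(\tilde\nu)\le\max\{1,\CP(\nu)/\gamma\}.
\]
Lemma~\ref{lem:geom} also shows that $\tilde F$ is $\Lambda_1\sqrt w$-Lipschitz. Hence every proposal is accepted with probability at least $1/e$.

Let $b=\dim\UU\le N^2$. The radius $r$ is less than the injectivity radius $\pi$ of $\UU$. The Jacobian of the exponential map at $\xi$ is
\[
\mathrm{Jac}(\xi)=\prod_\theta\Big(\frac{\sin(\theta/2)}{\theta/2}\Big)^2,
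\]
where $\theta$ runs over the differences of unordered pairs of eigenvalues of $-i\xi$ within each block. Since $\sum\theta^2\le N|\xi|^2$, we have $\frac12\le\mathrm{Jac}(\xi)\le1$ for $|\xi|\le r$. The mean of $(1-|\xi|^2/r^2)^2$ over the Euclidean ball of radius $r$ is $8/((b+2)(b+4))$. On the support of $Q$ we have $|\nabla_UQ|^2/Q\le16/(zr^2)$. Therefore
\[
I:=\int\frac{|\nabla_UQ(U,U')|^2}{Q(U,U')}\,dU'\le\frac{4(b+2)(b+4)}{r^2}.
\]

For $f\in L^2(\tilde\nu)$, set $Qf(U)=\int Q(U,U')f(U')\,dU'$ and
\[
\mathcal J(f)=\iint(f(U)-f(U'))^2\,Q(U,U')\,dU'\,d\tilde\nu(U).
\]
Jensen's inequality gives $\int(f-Qf)^2d\tilde\nu\le\mathcal J(f)$. Since $\int\nabla_UQ\,dU'=0$, the Cauchy--Schwarz inequality gives $\int|\nabla Qf|^2d\tilde\nu\le I\mathcal J(f)$. Thus
\[
\Var_{\tilde\nu}f\le2\int(f-Qf)^2d\tilde\nu+2\Var_{\tilde\nu}(Qf)\le2\big(1+I\,\CP(\tilde\nu)\big)\mathcal J(f).
\]
The Dirichlet form of the chain is at least $\mathcal J(f)/(4e)$. So its spectral gap is at least $\big(8e(1+I\,\CP(\tilde\nu))\big)^{-1}$. The chain is lazy and reversible, and the initial density with respect to $\tilde\nu$ is at most $e^{\beta\osc F}$. The claim follows from the decay of the $\chi^2$ divergence.
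\end{proof}

A proposal can be generated as $U'=Ue^\xi$, by drawing $\xi$ uniformly from the ball of radius $r$ and retaining it with probability $(1-|\xi|^2/r^2)^2\,\mathrm{Jac}(\xi)$. This takes $O(N^4)$ trials on average. Our running times refer to exact real arithmetic, with Gaussian sampling, diagonalization and evaluation of $F$ as available operations.

\begin{corollary}\label{cor:Z}
Suppose that $0\le F\le F_*$, and that the Poincar\'e constant is at most $C_*$ at every inverse temperature in $[0,\beta]$. Then $Z(\beta)$ can be computed to relative error $\varepsilon$, with probability at least $\frac34$, in expected time polynomial in $N$, $C_*/\gamma$, $\beta\Lambda_1\sqrt w$, $\beta F_*$ and $1/\varepsilon$.
\end{corollary}

\begin{proof}
This is the usual telescoping product. Let $s=1+\lceil\beta F_*\rceil$ and $\beta_j=j\beta/s$. We have $Z(0)=1$, and $Z(\beta_{j+1})/Z(\beta_j)$ is the mean at inverse temperature $\beta_j$ of $e^{-\beta F/s}$, which takes values in $[1/e,1]$. Estimate each ratio from $Cs/\varepsilon^2$ independent samples. With exact samples and $C$ large, the product of the estimates is unbiased and has relative variance at most $\varepsilon^2/8$. By Chebyshev's inequality it fails with probability at most $\frac18$. By Theorem~\ref{thm:alg}, the total variation errors of all the samples can be made to add up to at most $\frac18$.
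\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Quantum states with prescribed marginals}

Let $N=d_1\cdots d_q$ with all $d_i\ge2$, and let $M=\PP^{N-1}$ be the orbit of rank-one projectors on $\C^{d_1}\otimes\dots\otimes\C^{d_q}$. The group $K=\prod_i\mathrm U(d_i)$ acts by local unitaries. Its moment map is the tuple of reduced density matrices $(\rho_1,\dots,\rho_q)$.

\begin{theorem}[Theorem~\ref{main3}, formal version]\label{thm:marg}
Let $\tau_1,\dots,\tau_q$ be density matrices, let $F=\sum_i|\rho_i-\tau_i|^2$, and put $d=\sum_id_i$. For every $\beta\ge0$,
\[
\CP(\nu)\le Cq^2(1+\beta)\,d^{3/2}(N+d^2)\log\big(N(1+\beta)\big).
\]
If every $\tau_i$ is maximally mixed, then $\CP(\nu)\le CN\log(N(1+\beta))$. The Langevin diffusion from any initial point, and the chain of Section~\ref{sec:alg} from Haar measure, reach total variation distance $\varepsilon$ in time polynomial in $N$, $\beta$ and $\log(1/\varepsilon)$. The partition function can be approximated to relative error $\varepsilon$ in time polynomial in $N$, $\beta$ and $1/\varepsilon$.
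\end{theorem}

\begin{proof}
For a rank-one projector $P$ and an anti-Hermitian $X$, we have $|[X,P]|^2\le2\|X\|_{\mathrm{op}}^2$. Hence $|\xi_M|^2\le2(\sum_i\|\xi_i\|_{\mathrm{op}})^2\le2q|\xi|^2$, and we may take $\ell^2=2q$. Also $R\le1+2\sqrt q$, $d\le N$ and $q\le\log_2N$. The first bound is now Theorem~\ref{thm:shift}.

The Hessian of $P\mapsto\Tr(HP)$ on $M$ has norm at most $2\|H\|_{\mathrm{op}}$. It follows that $\Lambda_1$, $\Lambda_2$ and $\max F$ are all $O(q)$. When the $\tau_i$ are maximally mixed, $F$ satisfies Assumption~\ref{A2} and $c_K\le2q$, so Theorem~\ref{thm:flags} gives the second bound. The remaining claims follow from Proposition~\ref{prop:LSI}, Theorem~\ref{thm:alg} and Corollary~\ref{cor:Z}.
\end{proof}

The measure $\nu$ is the posterior law of a Haar-random state whose marginals have been observed to equal $\tau$, with Gaussian noise of variance $1/(2\beta)$ in each coordinate. Noisy data need not be density matrices, but Theorem~\ref{thm:shift} allows any Hermitian $\tau$, at a cost polynomial in $|\tau|$. Up to an explicit factor, $Z(\beta)$ is the density of this observation at $\tau$. It is thus a Gaussian smoothing of the Duistermaat--Heckman measure studied in \cite{CDKW}, and we approximate it multiplicatively even where it is exponentially small.

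If some pure state has marginals $\tau$, and $0<\varepsilon\le1$, then Lemma~\ref{lem:D} shows that $\beta=CN\varepsilon^{-2}\log(N/\varepsilon)$ suffices for a sample to satisfy $|\mu-\tau|\le\varepsilon$ with high probability. Finding one such state in polynomial time was already possible by tensor scaling \cite{BFGOWW1}. What is added here is control of its distribution.

\begin{remark}\label{rem:saddles}
A quantitative strict-saddle hypothesis fails in this example. Take $q=3$, equal local dimensions, and maximally mixed $\tau_i$, so that $\min F=0$. Franks and Reichenbach \cite{FR} show that the minimum of $F$ over the null cone, which is positive, is exponentially small in the local dimension. This minimum is attained at a critical point of $F$ \cite{Ness}. Since $\nabla^2F\ge-4\sum_i\|\rho_i-\tau_i\|_{\mathrm{op}}\,g$, the negative eigenvalues of the Hessian at that point are exponentially small as well.
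\end{remark}

\subsection{Tensor networks in canonical form}

Consider a PEPS tensor in $\C^p\otimes\bigotimes_{j=1}^q(\C^{\chi_j}\otimes\C^{\chi_j})$, with physical dimension $p$ and bond dimensions $\chi_j\ge2$. Let $N$ be the dimension of this space. The gauge group $K=\prod_j\mathrm U(\chi_j)$ acts on the $j$-th pair of virtual legs by $k_j\otimes\bar k_j$. If $\rho_{j,1}$ and $\rho_{j,2}$ are the reduced density matrices of the normalized tensor on these legs, the moment map on $\PP^{N-1}$ is $\mu_j=\rho_{j,1}-\rho_{j,2}^{\mathsf T}$. Its zeros are exactly the tensors in minimal canonical form \cite{MCF}.

As above, $|\xi_M|^2\le8q|\xi|^2$, and $F=|\mu|^2$ has $\Lambda_1=O(q)$. Theorem~\ref{thm:flags} gives
\[
\CP(\nu)\le CN\log\big(N(1+\beta)\big)\qquad\text{for all }\beta\ge0 .
\]
So a Gibbs-distributed tensor within $\varepsilon$ of satisfying the canonical form equations can be drawn in time polynomial in $N$ and $1/\varepsilon$. No injectivity of the tensors is needed.

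\subsection{Frames and sums of Hermitian matrices}

Let $\mathrm U(d)$ act diagonally on a product of $s$ orbits of $d\times d$ matrices, of width at most one. The moment map is $x_1+\dots+x_s$, and $\ell^2=s$. Theorem~\ref{thm:shift} gives a polynomial Poincar\'e constant for $F=|x_1+\dots+x_s-\tau|^2$. This covers random solutions of Horn's problem and, for rank-one projectors, random unit-norm frames with a prescribed frame operator, in both cases with a Gaussian penalty in place of the constraint.

For rank-one projectors and $\tau=(s/d)\one$, the energy is the frame potential of \cite{BF} up to a constant, and Theorem~\ref{thm:flags} gives $\CP(\nu)\le Csd\log(sd(1+\beta))$. This is a quantitative counterpart of the connectedness of spaces of complex frames \cite{NS}.

Linear energies are also included, by taking for $K$ a maximal torus. Thus the trace ratio example of \cite{source}, with the identity matrix in the denominator, is covered at all temperatures and without an eigenvalue gap. A polynomial-time sampler for that case was already given in \cite{LMV}.

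\subsection{Limits of the hypotheses}

Neither condition on $V$ can be dropped. On $\PP^1=\mathbb S^2$, the energy $1-x_3^2=x_1^2+x_2^2$ has two wells, so its Poincar\'e constant grows exponentially in $\beta$. It is an invariant but non-convex function of the moment map of $\mathrm U(1)$. It is also a convex but non-invariant function of the moment map of $\mathrm{SU}(2)$.

The complex structure matters too. The energy $\sum_{i=1}^d(|z_i|^2-1/d)^2$ satisfies Assumption~\ref{A2} on complex projective space. On real projective space it has $2^{d-1}$ isolated minima, and the relaxation time is again exponential in $\beta$.

Finally, we indicate what is not proved here. We do not know whether $D$ can be removed from Theorem~\ref{main1}, which would allow one to take $\beta=\infty$. Our algorithms are polynomial in $\beta$, not in $\log\beta$. The Wilson action of lattice gauge theory and the variational energy of a general Hamiltonian on a tensor network, both motivations of \cite{source}, are not covered by Assumption~\ref{A2}.

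\begin{thebibliography}{99}\small
\bibitem{MCF} A.~Acuaviva, V.~Makam, H.~Nieuwboer, D.~P\'erez-Garc\'ia, F.~Sittner, M.~Walter and F.~Witteveen. The minimal canonical form of a tensor network. \emph{FOCS} (2023).
\bibitem{Atiyah} M.~F.~Atiyah. Convexity and commuting Hamiltonians. \emph{Bull. London Math. Soc.} 14 (1982).
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BF} J.~J.~Benedetto and M.~Fickus. Finite normalized tight frames. \emph{Adv. Comput. Math.} 18 (2003).
\bibitem{Berman} R.~J.~Berman. From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit. \emph{Math. Z.} 291 (2019). arXiv:1307.3008.
\bibitem{BD} R.~J.~Berman and J.-P.~Demailly. Regularity of plurisubharmonic upper envelopes in big cohomology classes. In \emph{Perspectives in Analysis, Geometry, and Topology}. Birkh\"auser, 2012.
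\bibitem{BWN} R.~J.~Berman and D.~Witt Nystr\"om. Complex optimal transport and the pluripotential theory of K\"ahler--Ricci solitons. arXiv:1401.8264.
\bibitem{Besse} A.~L.~Besse. \emph{Einstein Manifolds}. Springer, 1987.
\bibitem{BFGOWW1} P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter and A.~Wigderson. Efficient algorithms for tensor scaling, quantum marginals, and moment polytopes. \emph{FOCS} (2018).
\bibitem{BFGOWW2} P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter and A.~Wigderson. Towards a theory of non-commutative optimization: geodesic first and second order methods for moment maps and polytopes. \emph{FOCS} (2019).
\bibitem{CRS} X.~Cabr\'e, X.~Ros-Oton and J.~Serra. Sharp isoperimetric inequalities via the ABP method. \emph{J. Eur. Math. Soc.} 18 (2016).
\bibitem{CaSh} J.~Cantarella and C.~Shonkwiler. The symplectic geometry of closed equilateral random walks in 3-space. \emph{Ann. Appl. Probab.} 26 (2016).
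\bibitem{source} \'A.~Capel, M.~Castrill\'on L\'opez, S.~Iblisdir, A.~Lucia, P.~P\'aez Velasco and D.~P\'erez Garc\'ia. Rapid mixing for Gibbs measures in Riemannian manifolds. arXiv:2606.13453.
\bibitem{CS} S.~Chewi and A.~J.~Stromme. The ballistic limit of the log-Sobolev constant equals the Polyak--\L ojasiewicz constant. Preprint (2024).
\bibitem{CDKW} M.~Christandl, B.~Doran, S.~Kousidis and M.~Walter. Eigenvalue distributions of reduced density matrices. \emph{Comm. Math. Phys.} 332 (2014). arXiv:1204.0741.
\bibitem{DJL} E.~Di Nezza, S.~Jubert and A.~Lahdili. Weighted cscK metrics (I): a priori estimates. Preprint (2024).
\bibitem{DH} J.~J.~Duistermaat and G.~J.~Heckman. On the variation in the cohomology of the symplectic form of the reduced phase space. \emph{Invent. Math.} 69 (1982).
\bibitem{FR} C.~Franks and P.~Reichenbach. Barriers for recent methods in geodesic optimization. \emph{CCC} (2021).
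\bibitem{GHS} Y.~Gong, N.~He and Z.~Shen. Poincar\'e inequality for local log-Polyak--\L ojasiewicz measures: non-asymptotic analysis in low-temperature regime. Preprint (2025).
\bibitem{GL} V.~Guedj and C.~H.~Lu. Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds. Preprint (2021).
\bibitem{GT} V.~Guedj and T.~D.~T\^o. K\"ahler families of Green's functions. arXiv:2405.17232.
\bibitem{GZ} V.~Guedj and A.~Zeriahi. \emph{Degenerate Complex Monge--Amp\`ere Equations}. European Mathematical Society, 2017.
\bibitem{GPSS} B.~Guo, D.~H.~Phong, J.~Song and J.~Sturm. Diameter estimates in K\"ahler geometry. arXiv:2209.09428.
\bibitem{Kirwan} F.~C.~Kirwan. \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}. Princeton University Press, 1984.
\bibitem{Klartag} B.~Klartag. Poincar\'e inequalities and moment maps. \emph{Ann. Fac. Sci. Toulouse Math.} 22 (2013).
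\bibitem{LS} G.~F.~Lawler and A.~D.~Sokal. Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality. \emph{Trans. Amer. Math. Soc.} 309 (1988).
\bibitem{LMV} J.~Leake, C.~McSwiggen and N.~K.~Vishnoi. Sampling matrices from Harish-Chandra--Itzykson--Zuber densities with applications to quantum inference and differential privacy. \emph{STOC} (2021). arXiv:2011.05417.
\bibitem{LE} M.~B.~Li and M.~A.~Erdogdu. Riemannian Langevin algorithm for solving semidefinite programs. \emph{Bernoulli} 29 (2023).
\bibitem{MS} G.~Menz and A.~Schlichting. Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape. \emph{Ann. Probab.} 42 (2014).
\bibitem{Milman} E.~Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.} 177 (2009).
\bibitem{NS} T.~Needham and C.~Shonkwiler. Symplectic geometry and connectivity of spaces of frames. arXiv:1804.05899.
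\bibitem{Ness} L.~Ness. A stratification of the null cone via the moment map. \emph{Amer. J. Math.} 106 (1984).
\bibitem{Okounkov} A.~Okounkov. Brunn--Minkowski inequality for multiplicities. \emph{Invent. Math.} 125 (1996).
\bibitem{Tian} G.~Tian. On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$. \emph{Invent. Math.} 89 (1987).
\bibitem{Wang} F.-Y.~Wang. Harnack inequalities on manifolds with boundary and applications. \emph{J. Math. Pures Appl.} 94 (2010).
\end{thebibliography}

\appendix
\section{Geometry of unitary orbits}\label{app}

\subsection{Metric, moment map and curvature}

The Grassmannian of rank-$k$ projectors on $\C^N$, with the Frobenius metric, is a K\"ahler manifold. In terms of a basis $z_1,\dots,z_k$ of the range, its K\"ahler form is
\[
\omega_k=dd^c\log|z_1\wedge\dots\wedge z_k| ,
\]
and conjugation by $\mathrm U(N)$ has moment map $\mu^{iH}(P)=\Tr(HP)$.

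Let $a_1\ge\dots\ge a_N$, not all equal. Every $x\in\OO_a$ can be written as
\begin{equation}\label{eq:spectral}
x=a_N\one+\sum_{k<N}(a_k-a_{k+1})P_k ,
\end{equation}
where $P_k$ projects onto the eigenvectors of the $k$ largest eigenvalues. The projectors with non-zero coefficient are determined by $x$, and they identify $\OO_a$ with a complex flag manifold. Its K\"ahler form is $\omega=\sum_k(a_k-a_{k+1})\,\omega_k$. Products of orbits carry the product structure.

\begin{lemma}\label{lem:geom}
Let $M$ be a product of orbits of width at most $w$, and let $\gamma$ be the smallest positive difference between two eigenvalues of one orbit.
\begin{enumerate}
\item The action of $\UU$ has moment map $\mu^{iH}(x)=\sum_j\Tr(H_jx_j)$.
\item We have $|\xi_M|^2\le w|\xi|^2$ for all $\xi$. If $\xi$ is orthogonal to the Lie algebra of the stabilizer of $x$, then $|\xi_M(x)|^2\ge\gamma|\xi|^2$.
\item We have $\Ric\ge\frac2wg$ and $\diam M\le\pi\sqrt{nw}$.
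\end{enumerate}
\end{lemma}

\begin{proof}
Apart from the diameter bound, it suffices to treat one orbit. The first claim follows from \eqref{eq:spectral} and the case of Grassmannians. For the second, at $x=\operatorname{diag}(a)$ we have
\[
|\xi_M|^2=\sum_k(a_k-a_{k+1})\,|[\xi,P_k]|^2=\sum_{i,j}|a_i-a_j|\,|\xi_{ij}|^2 .
\]
For the third, let $n_1,n_2,\dots$ be the multiplicities of the distinct eigenvalues in decreasing order of the eigenvalues, and put $k_p=n_1+\dots+n_p$. All invariant K\"ahler metrics on a flag manifold have the same Ricci form \cite[Chapter 8]{Besse}, which here is $\sum_p(n_p+n_{p+1})\,\omega_{k_p}$. Each coefficient is at least $2$, while those of $\omega$ are at most $w$. The diameter bound is Myers' theorem.
\end{proof}

\subsection{Exponential integrability}

\begin{proposition}\label{prop:alpha}
On a product of orbits of width at most $w$ and complex dimension $n$, inequality \eqref{eq:tian} holds with $\alpha=1/w$ and $A=(2n)^n$.
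\end{proposition}

\begin{proof}
Rescaling the eigenvalues, we may assume that $w=1$. Call a continuous function $\psi$ on $\PP^{N-1}$ \emph{admissible} if $\psi+\log|z|$ is plurisubharmonic on $\C^N\setminus\{0\}$. Let $\delta(x,y)=|x\wedge y|/(|x||y|)\le1$ be the chordal distance.

\emph{First step: the projective line.} An admissible function on $\PP^1$ has a Riesz representation
\[
\psi(x)=c+\int\log\delta(x,y)\,d\lambda(y),
\]
where $\lambda$ is a probability measure. Since $\log\delta\le0$, we have $c\ge\max\psi$. For fixed $y$, the variable $\delta(x,y)^2$ is uniform on $[0,1]$ under $m$. By Jensen's inequality,
\[
\int e^{-(\psi-\max\psi)}\,dm\le\iint\frac{dm(x)\,d\lambda(y)}{\delta(x,y)}=2 .
\]

\emph{Second step: projective space.} Let $\psi$ be admissible on $\PP^{N-1}$, with a maximum at $x_0$. Condition a uniform point $x$ on the projective line through $x_0$ and $x$. The conditional law has density $(N-1)\,\delta(x,x_0)^{2(N-2)}\le N-1$ with respect to the uniform measure on that line. The restriction of $\psi$ to the line is admissible and has the same maximum. Hence
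\[
\int e^{-(\psi-\max\psi)}\,dm\le2(N-1).
\]

\emph{Third step: products of projective spaces.} Let $\psi$ be continuous on $\prod_i\PP^{N_i-1}$ and admissible in each variable. Its maximum over the first variable is again continuous, and admissible in each remaining variable. Integrating one variable at a time gives
\begin{equation}\label{eq:prod}
\int e^{-(\psi-\max\psi)}\,dm\le\prod_i2(N_i-1).
\end{equation}

\emph{Fourth step: orbits.} Consider first a single orbit $\OO_a$, and let $r$ be the largest index with $a_r>a_N$. For linearly independent $z_1,\dots,z_r\in\C^N$, let $x(z)\in\OO_a$ be given by \eqref{eq:spectral}, with $P_k$ the projector onto the span of $z_1,\dots,z_k$. This map is holomorphic, and it sends independent uniform points of $\PP^{N-1}$ to a uniform point of $\OO_a$. Given a continuous $\omega$-psh function $\varphi$, define
\[
\psi_0(z)=\varphi(x(z))+\sum_{k\le r}(a_k-a_{k+1})\log\frac{|z_1\wedge\dots\wedge z_k|}{|z_1|\cdots|z_k|},\qquad\psi=\max\{\psi_0,\min\varphi\}.
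\]
By the formula for $\omega$, the function $\psi_0+\sum_{j\le r}(a_j-a_N)\log|z_j|$ is plurisubharmonic on the set of independent tuples. Also $\psi_0\to-\infty$ at dependent tuples, because $a_r>a_{r+1}$. So $\psi$ extends continuously to $(\PP^{N-1})^r$, and is constant near the dependent tuples. Since $a_j-a_N\le1$, it is admissible in each variable.

Hadamard's inequality gives $\psi\le\varphi\circ x$, with equality at orthonormal tuples. In particular $\max\psi=\max\varphi$. By \eqref{eq:prod},
\[
\int e^{-(\varphi-\max\varphi)}\,dm\le\big(2(N-1)\big)^r .
\]
For a product of orbits, perform this construction in all factors at once, including in $\psi_0$ the sum of the logarithmic terms of all factors. Each orbit has complex dimension at least $r(N-r)\ge\max\{r,N-1\}$. So there are at most $n$ projective factors in total, and each contributes at most $2n$ to \eqref{eq:prod}.
\end{proof}

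\end{document}
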